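\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Csp}{\mathscr{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pbb}{\mathbb{P}_{\scriptscriptstyle\mathrm{BB}}}
\newcommand{\Ebb}{\mathbb{E}_{\scriptscriptstyle\mathrm{BB}}}
\newcommand{\ratekpz}{I_{\scriptscriptstyle\mathrm{KPZ}}}
\newcommand{\ratebm}{I_{\scriptscriptstyle\mathrm{BM}}}
\newcommand{\hf}{\mathsf{f}_{\star}}
\newcommand{\mps}{\mathsf{h}_{\star}}
\newcommand{\parab}{\mathsf{p}}
\newcommand{\hk}{\mathsf{q}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\xx}{\mathbf{x}}
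\newcommand{\hv}{\mathbf{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\comple}{\mathrm{c}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Upper-tail limit shapes of the KPZ equation by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Lin and Tsai on the $n$-point upper-tail large deviations of the narrow-wedge KPZ equation and their spacetime limit shape.
The proof covers the same scaling regimes and removes the assumption that the deviation is concave.
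It rests on the time-reversal symmetry of the stationary KPZ equation, which turns the limit shape into the law of large numbers of a second KPZ equation that runs backward.
It needs no multi-point moment asymptotics, no line ensembles, and no description of the shocks.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}
The subject of this paper is the upper tail of the Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}
\begin{align}
	\label{e.kpz}
	\partial_t h = \tfrac12\partial_{xx}h+\tfrac12(\partial_x h)^2+\eta,
	\qquad (t,x)\in(0,\infty)\times\R,
\end{align}
driven by a spacetime white noise $\eta$.
Following Lin and Tsai \cite{LT}, we rescale the narrow-wedge solution $h_{\mathrm{nw}}$ as
\begin{align*}
	h_N(t,x):=\tfrac{1}{N^2T}\big(h_{\mathrm{nw}}(Tt,NTx)+\log\sqrt{T}\big),
\end{align*}
where $T=T_N$ may be small, of unit order, or large, subject only to
\begin{align}
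	\label{e.scaling}
	N\to\infty,\qquad N^2T\to\infty.
\end{align}
Given points $\xx_1<\ldots<\xx_n$ and heights $\vec\hv\in\R^n$, set
\begin{align*}
	\cE_{N,\delta}:=\big\{|h_N(1,\xx_\cc)-\hv_\cc|\le\delta,\ \cc=1,\ldots,n\big\}.
\end{align*}
The space $\mathscr{R}$ of upper-tail deviations, the rate function $\ratekpz$, and the limit shape $\mps$ are those of \cite{LT}, and are recalled in Section~\ref{s.intro.rate}.

\begin{thm}\label{t.main}
Assume \eqref{e.scaling}. For every $\vec\hv\in\mathscr{R}$ and $R<\infty$,
\begin{align}
	\label{e.t.ldp}
	&\limsup_{\delta\to0}\limsup_{N\to\infty}
	\Big|\frac{1}{N^3T}\log\PP[\cE_{N,\delta}]+\ratekpz(\vec\hv)\Big|=0,
\\
	\label{e.t.shape}
	&\limsup_{\delta\to0}\limsup_{N\to\infty}
	\frac{1}{N^3T}\log\PP\Big[\norm{h_N-\mps}_{L^\infty([\frac1R,1]\times[-R,R])}>\tfrac1R\ \Big|\ \cE_{N,\delta}\Big]<0.
\end{align}
\end{thm}

The main result of \cite{LT}, Theorem~1.1 there, is this statement for $\vec\hv$ in the interior of the set $\mathscr{R}_{\mathrm{conc}}\subset\mathscr{R}$ of concave configurations.
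(The sign of $\ratekpz$ in \eqref{e.t.ldp} is the intended one; compare \cite[Cor.~2.1]{LT}.)
Our purpose is to give a simpler proof.
Concavity plays no role in it, so we also obtain the part of \cite[Conj.~1.2]{LT} in which $N\to\infty$.
We do not treat the rest of that conjecture, in which $N$ stays bounded.

\subsection{SHE, initial condition, scaled flow}
\label{s.intro.she}
Solutions of \eqref{e.kpz} are understood in the Hopf--Cole sense, as logarithms of solutions of the Stochastic Heat Equation (SHE) $\partial_tZ=\frac12\partial_{xx}Z+\eta Z$.
Let $Z(s,y;t,x)$ solve the SHE from $\delta_y$ at time $s$, so that $h_{\mathrm{nw}}(t,x)=\log Z(0,0;t,x)$.
Dividing by the heat kernel $\hk(t,x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ gives
\begin{align*}
	W(s,y;t,x):=Z(s,y;t,x)/\hk(t-s,x-y).
\end{align*}
We denote the scale of the height and the speed of the deviations by
\begin{align*}
	\lambda:=N^2T,\qquad \sigma:=N^3T,
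\end{align*}
and put $w(s,y;t,x):=\lambda^{-1}\log W(Ts,NTy;Tt,NTx)$.
In the scaled variables, the KPZ equation carries a profile $\phi$ at time $s$ to the profile
\begin{align}
	\label{e.flow}
	S_{s,t}\phi(x):=\frac1\lambda\log\int_\R\d y\,\hk\big(\tfrac{t-s}{\lambda},x-y\big)\,e^{\lambda(\phi(y)+w(s,y;t,x))},
	\qquad S_{s,s}\phi:=\phi.
\end{align}
The map $S_{s,t}$ is monotone and commutes with adding constants.
With $\parab(t,x):=-x^2/(2t)$,
\begin{align}
	\label{e.hN}
	h_N(t,x)=\parab(t,x)+w(0,0;t,x)-\tfrac{1}{2\lambda}\log(2\pi t),
	\qquad
	h_N(t)=S_{s,t}h_N(s)\quad(0<s\le t).
\end{align}

\subsection{Deviations, rate function, limit shape}
\label{s.intro.rate}
Let $\mathscr{R}:=\{\vec\hv:\hv_\cc\ge\parab(1,\xx_\cc)\text{ for all }\cc\}$.
For $\vec\hv\in\mathscr{R}$, pin a string at the points $(\xx_\cc,\hv_\cc)$ and pull it taut over the parabola $\parab(1)$.
The result is the continuous function $\hf\ge\parab(1)$ that passes through the pins, equals $\parab(1)$ outside a compact set, is $\Csp^1$ away from the pins, and is locally affine away from the pins and the parabola.
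Its distributional second derivative is
\begin{align}
	\label{e.f''}
	\hf''=-\sum_{\cc=1}^n\mm_\cc\delta_{\xx_\cc}-\ind_{\{\hf=\parab(1)\}},
	\qquad \mm_\cc\in\R.
\end{align}
The set $\mathscr{R}_{\mathrm{conc}}$ consists of those $\vec\hv$ for which every $\mm_\cc\ge0$.
Define
\begin{align*}
	\ratekpz(\vec\hv):=\frac12\int_\R\d x\,\big(\hf'(x)^2-x^2\big).
\end{align*}
The limit shape is obtained by solving $\partial_t\mathsf{h}=\frac12(\partial_x\mathsf{h})^2$ backward from $\mathsf{h}(1)=\hf$, with the entropy condition imposed in backward time.
In terms of the Hopf--Lax operator
\begin{align*}
	Q_t\phi(x):=\sup_{y\in\R}\Big\{\phi(y)-\frac{(x-y)^2}{2t}\Big\},\qquad Q_0\phi:=\phi,
\end{align*}
it is
\begin{align}
	\label{e.mps}
	\mps(t,x):=-Q_{1-t}(-\hf)(x)=\inf_{y\in\R}\Big\{\hf(y)+\frac{(x-y)^2}{2(1-t)}\Big\}.
\end{align}
We use nothing about $\mps$ beyond this formula.

\subsection{Mechanism of the deviations, time reversal}
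\label{s.intro.mechanism}
Here is the idea, stated informally.
Started from a Brownian Motion (BM), the KPZ equation is stationary modulo constants, and its law does not change when time and height are both reversed.
In our units, a BM resembles a profile $\phi$ with probability about $e^{-\sigma\ratebm(\phi)}$, where
\begin{align*}
	\ratebm(\phi):=\frac12\int_\R\d x\,\phi'(x)^2.
\end{align*}
Take a trajectory that leads from a profile $g$ to a profile $f$, and compute its stationary probability from either end:
\begin{align*}
	e^{-\sigma\ratebm(g)}\,\PP[\text{follow it forward from }g]
	\approx
	e^{-\sigma\ratebm(f)}\,\PP[\text{follow it backward from }f].
\end{align*}
By the law of large numbers, the backward equation follows $-Q_{1-t}(-f)$, and any other trajectory is exponentially unlikely.
Suppose that this typical backward trajectory arrives at $g$.
Then the forward equation reaches $f$ at the cost $\ratebm(f)-\ratebm(g)$, and does so along the same trajectory.

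This is the situation of Theorem~\ref{t.main}.
The backward trajectory from $\hf$ is $\mps$, and at a small time $\tau$ it lies within $O(\tau)$ of the typical profile $\parab(\tau)$.
The rate function and the limit shape thus come from a single identity.

\subsection{Ingredients of the proof, comparison with \cite{LT}}
\label{s.intro.ingredients}
Proposition~\ref{p.reversal} is an exact form of the last display.
It requires profiles of finite energy, so we flatten the parabola near $x=\pm K$.
The upper bound takes $K$ large \emph{after} fixing $N$, which decouples the flattened regions from $\cE_{N,\delta}$ without any estimate.
The only estimate on the SHE is Proposition~\ref{p.kernel}, which says that $w$ is small.
Its constants need not be sharp, and we derive it from second moments and two classical Gaussian inequalities.

The proof in \cite{LT} starts from the sharp multi-point moment asymptotics and the localization theorem of \cite{Tsai}.
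These come from the sample-path large deviations of attractive Brownian particles and the solution of a variational problem.
That proof continues with a tree decomposition along the shocks, an FKG argument away from them, and continuity estimates based on the KPZ line ensemble and known tail bounds.
None of these steps appears here.
The outside results that we use are stated in Section~\ref{s.rev.inputs}, and none of them concerns large deviations.
The main one is the theorem of Bertini and Giacomin \cite{BG}, which serves only to justify the time reversal.

\subsection{Literature}
\label{s.intro.literature}
Besides \cite{LT,Tsai}, the closest work is that of Das and Tsai \cite{DT}.
They proved the analog of Theorem~\ref{t.main} for the directed landscape, without concavity, starting from the metric-level large deviation principle of \cite{DDV}.
Their key identity relates entropy production to Brownian energy and can be seen as a deterministic counterpart of Proposition~\ref{p.reversal}.
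For the KPZ equation, fixed-time upper tails and profiles were obtained by Brownian resampling in \cite{GH}, and a one-point limit shape in the weak-noise setting was proven in \cite{GLT}.

The principle that optimal fluctuations are time-reversed relaxations goes back to Onsager and Machlup \cite{OM} and is central to macroscopic fluctuation theory \cite{MFT}.
It was applied to the action functionals of conservation laws in \cite{BCM,Bah}, and the time-reversal symmetry of the KPZ action was used in the physics work \cite{SM}.
The reversal of the stationary stochastic Burgers equation is recorded in \cite{BQS}.
Proposition~\ref{p.reversal} is a fluctuation relation in the spirit of \cite{Crooks}, and is akin to the identities obtained by tilting stationary data in \cite{Rains,EJS}.
The use of Ehrhard's inequality for the lower tail of a convex function is taken from Paouris and Valettas \cite{PV}.
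Controlling $W$ uniformly through Kolmogorov's criterion follows \cite{AJRS}.

\subsection{Notation}
\label{s.intro.notation}
We write $u(t):=u(t,\cdot)$, $\ip{\phi,\mu}:=\int\phi\,\d\mu$, and $I:=\ratekpz(\vec\hv)$.
The norm $\norm{\cdot}_k$ is that of $L^k(\PP)$, and $\Phi$ is the standard normal distribution function.
Throughout, $b$ is a two-sided BM, independent of $\eta$, with $b(0)=0$ and $\EE[b(y)^2]=|y|/\sigma$.
It is the image of a standard BM under our scaling.
Limits in $N$ are taken under \eqref{e.scaling}, so $\lambda\to\infty$, and each of $N$, $T$, and $NT$ is $o(\sigma)$.

\subsection*{Outline}
Section~\ref{s.rev} derives the reversal identity and the law of large numbers.
Section~\ref{s.shape} proves Theorem~\ref{t.main}.
Section~\ref{s.kernel} proves Proposition~\ref{p.kernel} and depends only on Section~\ref{s.rev.inputs}.

\section{Time reversal and typical behavior}
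\label{s.rev}

\subsection{Results from the literature}
\label{s.rev.inputs}
Apart from textbook facts, we use the following.
\begin{enumerate}[leftmargin=24pt,label=(\Alph*)]
\item\label{in.green}
\emph{The Green's function} \cite{AKQ}, \cite[Sec.~2 and App.~A]{AJRS}.
The field $W$ has a version that is continuous and positive on $\{s\le t\}$, equals $1$ when $s=t$, and is covariant under spacetime translations of $\eta$.
Almost surely, $Z$ satisfies the semigroup identity at all points.
For continuous initial data of at most linear growth, independent of $\eta$, formula \eqref{e.flow} gives the scaled Hopf--Cole solution, which is continuous on $[s,\infty)\times\R$.
The $j$th Wiener chaos of $W(s,y;t,x)$ is the iterated integral, against $\eta$, of the $j$-point density of the Brownian bridge from $(s,y)$ to $(t,x)$. The zeroth chaos is $1$.

\item\label{in.bg}
\emph{The exclusion process.}
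Let $\zeta(0,\cdot)$ be a two-sided simple random walk with $\zeta(0,0)=0$.
Let local minima of $\zeta$ rise by $2$ at rate $\frac12+\sqrt\e$, and let local maxima fall by $2$ at rate $\frac12$.
The slopes of $\zeta$ form a stationary exclusion process, whose time reversal is the exclusion process with the two rates exchanged \cite[Ch.~2]{KL}.
Set $v_\e:=\frac12\e^{-3/2}-\frac1{24}\e^{-1/2}$.
As $\e\to0$, the field $-\sqrt\e\,(\zeta(\e^{-2}t,\e^{-1}x)-v_\e t)$ converges in law, locally uniformly in $(t,x)$, to the solution of \eqref{e.kpz} started from a standard two-sided BM \cite{BG}; see also \cite[Sec.~2]{BQS}.

\item\label{in.nelson}
\emph{Hypercontractivity} \cite[Ch.~5]{Janson}.
If $F_j$ lies in the $j$th Wiener chaos and $k\ge2$ is real, then $\norm{\sum_jF_j}_k^2\le\sum_j(k-1)^j\norm{F_j}_2^2$.

\item\label{in.ehrhard}
\emph{Ehrhard's inequality} \cite{Ehr}.
If $F:\R^m\to\R$ is convex and $\xi$ is a standard Gaussian vector, then $u\mapsto\Phi^{-1}(\PP[F(\xi)\le u])$ is concave on the interval where it is finite.
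\end{enumerate}

\subsection{From time reversal to a change of measure}
\label{s.rev.identity}
Fix $\tau\in(0,1)$.
Let $f$ and $g$ be Lipschitz functions whose derivatives have compact support and bounded variation.
For $t\in[\tau,1]$, define the forward and backward solutions
\begin{align}
	\label{e.H}
	H(t):=S_{\tau,t}(g+b),
	\qquad
	\check H(t):=-S_{0,1-t}(-f+b).
\end{align}
Thus $H(\tau)=g+b$ and $\check H(1)=f-b$.
For $u\in\Csp([\tau,1]\times\R)$, set
\begin{align*}
	\Delta(u):=\ip{u(1)-f,f''}-\ip{u(\tau)-g,g''}.
\end{align*}
Call a set of such $u$, or a function of $u$, \textbf{invariant} if it is unchanged when constants are added to $u$.
The function $\Delta$ is invariant, because $f''$ and $g''$ have total mass zero.

\begin{prop}\label{p.reversal}
For every invariant Borel set $U\subset\Csp([\tau,1]\times\R)$,
\begin{align*}
	\PP[H\in U]=e^{-\sigma(\ratebm(f)-\ratebm(g))}\,\EE\big[e^{\sigma\Delta(\check H)}\ind_{\{\check H\in U\}}\big].
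\end{align*}
\end{prop}

\begin{proof}
Consider first $f=g=0$.
In \ref{in.bg}, the trajectory of the slopes records every flip, so it determines $\zeta$ up to one additive constant.
Reversing time exchanges the two rates, and changing the sign of the height exchanges them back.
Hence, for any $t_0$, the field $\zeta(t_0,0)-\zeta(t_0-t,x)$, $t\in[0,t_0]$, taken right-continuous, has the law of $\zeta$.
This transformation preserves a linear drift in time, so the symmetry passes to the limit in \ref{in.bg}.
Therefore $H$ and $\check H$ have the same law on invariant sets. Call this law $\Pi$.

Now let $f$ and $g$ be general.
By the Cameron--Martin formula, the law of $g-g(0)+b$ has the density
\begin{align*}
	D_g(\phi)=\exp\big(-\sigma\ip{\phi,g''}-\sigma\ratebm(g)\big)
	=\exp\big(\sigma\ratebm(g)-\sigma\ip{\phi-g,g''}\big)
\end{align*}
with respect to the law of $b$.
Here we integrated by parts and used $\ip{g,g''}=-2\ratebm(g)$.
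Since $b$ is independent of $\eta$, the law of $H$ on invariant sets is $D_g(u(\tau))\,\Pi(\d u)$.
Likewise, that of $\check H$ is $D_{-f}(-u(1))\,\Pi(\d u)=D_f(u(1))\,\Pi(\d u)$.
The ratio of the two densities is the claimed one.
\end{proof}

\subsection{Typical behavior}
\label{s.rev.typical}
The next estimate is proven in Section~\ref{s.kernel}.

\begin{prop}\label{p.kernel}
For $\tau\in(0,1]$, let $M^\pm_\tau$ be the supremum of $\pm w(0,y;t,x)/(1+|x|+|y|)$ over $t\in[0,\tau]$ and $x,y\in\R$.
For every $\gamma>0$,
\begin{align}
	\label{e.kernel.up}
	\limsup_{N\to\infty}\sigma^{-1}\log\PP[M^+_\tau>\gamma]&\le-\tfrac{1}{100}\gamma^{3/2}\tau^{-1/2},
\\
	\label{e.kernel.lw}
	\lim_{N\to\infty}\sigma^{-1}\log\PP[M^-_\tau>\gamma]&=-\infty.
\end{align}
\end{prop}

For $s\ge0$ and $\gamma>0$, consider the events
\begin{align*}
	\cB_\gamma&:=\big\{|b(y)|\le\gamma(1+|y|)\text{ for all }y\in\R\big\},
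\\
	\cW^\pm_{s,\gamma}&:=\big\{\pm w(s,y;t,x)\le\gamma(1+|x|+|y|)\text{ for all }t\in[s,s+1],\ x,y\in\R\big\},
\end{align*}
and the typical event $\cT_{s,\gamma}:=\cB_\gamma\cap\cW^+_{s,\gamma}\cap\cW^-_{s,\gamma}$.
Their probabilities do not depend on $s$.
The formula for a BM to cross a line gives $\PP[\cB_\gamma^\comple]\le4e^{-2\gamma^2\sigma}$.
With Proposition~\ref{p.kernel}, this shows that for large $N$,
\begin{align}
	\label{e.typical}
	\PP[\cT_{s,\gamma}^\comple]\le e^{-c(\gamma)\sigma},
	\qquad
	c(\gamma):=\min\{\gamma^2,\gamma^{3/2}/200\}.
\end{align}
On these events, the KPZ flow is close to the Hopf--Lax flow.

\begin{lem}\label{l.lln}
Let $\phi\in\Csp(\R)$ satisfy $\sup_y(\phi(y)-y^2/2)<\infty$, let $\Gamma\subset[0,1)\times\R$ be compact, and let $\e>0$.
For all small $\gamma$, all large $N$, all $s\ge0$, and either choice of sign,
\begin{align*}
	\sup_{(t,x)\in\Gamma}\pm\big(S_{s,s+t}(\phi+b)(x)-Q_t\phi(x)\big)\le\e
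	\qquad\text{on }\cB_\gamma\cap\cW^\pm_{s,\gamma}.
\end{align*}
\end{lem}

\begin{proof}
Substitute $y=x+\sqrt t z$ in \eqref{e.flow}.
On the given event, $S_{s,s+t}(\phi+b)(x)$ is bounded from above (for $+$) or from below (for $-$) by
\begin{align*}
	\frac1\lambda\log\int_\R\d z\,\sqrt{\tfrac{\lambda}{2\pi}}\,e^{\lambda F},
	\qquad
	F:=\phi(x+\sqrt tz)-\tfrac12z^2\pm\gamma\big(2+|x|+2|x+\sqrt tz|\big).
\end{align*}
The function $F$ is continuous in $(t,x,\gamma,z)\in\Gamma\times[0,1]\times\R$.
Since $t$ stays away from $1$, it is at most $C-z^2/C$ for some $C$.
By Laplace's method, the bound converges to $\max_zF$ as $\lambda\to\infty$, uniformly in $(t,x,\gamma)$.
This maximum is continuous in $(t,x,\gamma)$ and equals $Q_t\phi(x)$ at $\gamma=0$.
\end{proof}

\section{The $n$-point deviations and the limit shape}
\label{s.shape}
We now prove Theorem~\ref{t.main}.
Increasing $R$ only strengthens \eqref{e.t.shape}.
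We may therefore assume that $R\ge2$, that every $\xx_\cc$ lies in $(-R,R)$, and that $\hf=\parab(1)$ outside $(-R,R)$.
Write $\Omega:=[1/R,1]\times[-R,R]$, and let $\norm{\cdot}_\Omega$ be the supremum norm on $\Omega$.

\subsection{Flattening the parabola}
\label{s.shape.profiles}
Take $\tau\in(0,1/R)$, set $L:=1/\tau$, and take $K\ge2L$.
For $t\in[\tau,1]$, let
\begin{align*}
	\g(t,x):=
	\begin{cases}
		-x^2/(2t), & |x|\le Lt,\\
		L^2t/2-L|x|, & Lt\le|x|\le K-L(2-t),\\
		L^2-LK+(K-|x|)_+^2/(2(2-t)), & |x|\ge K-L(2-t).
	\end{cases}
\end{align*}
This is a $\Csp^1$ solution of $\partial_t\g=\frac12(\partial_x\g)^2$ that is constant for $|x|\ge K$.
From now on, $H$ and $\check H$ are the processes \eqref{e.H} with
\begin{align*}
	g:=\g(\tau),\qquad f:=\g(1)+\hf-\parab(1).
\end{align*}
Put $\Lambda:=[-L,L]\cap\{\hf=\parab(1)\}$, $J:=[K-L,K]$, and $J':=[K-L(2-\tau),K]$.

\begin{lem}\label{l.profiles}
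The profiles $f$ and $g$ have the following properties.
\begin{enumerate}[leftmargin=24pt,label=(\alph*)]
\item\label{pr.order}
$g\ge\parab(\tau)$, with equality on $[-1,1]$, and $g\le-1/(2\tau)$ outside $[-1,1]$.
Likewise $f\ge\hf$, with equality on $[-L,L]$, and $f\le-L^2/2$ outside $[-L,L]$.
\item\label{pr.second}
$g''=-L\ind_{[-1,1]}+\frac{1}{2-\tau}(\ind_{J'}+\ind_{-J'})$ and
$f''=-\sum_\cc\mm_\cc\delta_{\xx_\cc}-\ind_\Lambda+\ind_J+\ind_{-J}$.
\item\label{pr.outer}
$g(y)\le g(K)+\frac{(y\mp K)^2}{2(2-\tau)}$ for all $y\in\R$, and $f(x)=g(K)+\frac{(x\mp K)^2}{2}$ for $x\in\pm J$.
\item\label{pr.energy}
$\ratebm(f)-\ratebm(g)=I$.
\item\label{pr.back}
The function $d:=-Q_{1-\tau}(-f)-g$ vanishes outside $[-R\tau,R\tau]$, and $0\le d\le4R^2\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts \ref{pr.order} and \ref{pr.second}, and the equality in \ref{pr.outer}, are read off from the definition and \eqref{e.f''}.
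The inequality in \ref{pr.outer} holds because $g'(\pm K)=0$ and $g''\le1/(2-\tau)$.
For \ref{pr.energy}, note that $\ratebm(f)-\ratebm(\g(1))=I$, and that
\begin{align*}
	\ratebm(\g(t))=\tfrac13L^3t+L^2(K-2L)+\tfrac13L^3(2-t)
\end{align*}
does not depend on $t$.

We turn to \ref{pr.back}.
Along a line of velocity $v$, the derivative of $\g$ is $\frac12(\partial_x\g)^2+v\,\partial_x\g\ge-v^2/2$.
Equality holds along the characteristics, which are the straight lines on which $\partial_x\g=-v$.
Since $f\ge\g(1)$, we get
\begin{align*}
	f(y)+\frac{(x-y)^2}{2(1-\tau)}\ge g(x)\qquad\text{for all }x,y,
\end{align*}
so $d\ge0$.
If $|x|\ge R\tau$, the characteristic from $(\tau,x)$ ends at a point $(1,y)$ with $|y|\ge R$.
There $f(y)=\g(1,y)$, so $d(x)=0$.
If $|x|\le R\tau$, the choice $y=R$ gives
\begin{align*}
	d(x)\le-\frac{R^2}{2}+\frac{(x-R)^2}{2(1-\tau)}+\frac{x^2}{2\tau}=\frac{(x-R\tau)^2}{2\tau(1-\tau)}\le4R^2\tau,
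\end{align*}
because $\tau\le1/2$.
\end{proof}

By Part~\ref{pr.energy}, Proposition~\ref{p.reversal} becomes
\begin{align}
	\label{e.key}
	\PP[H\in U]=e^{-\sigma I}\,\EE\big[e^{\sigma\Delta(\check H)}\ind_{\{\check H\in U\}}\big]
	\qquad\text{for invariant }U.
\end{align}
This identity is exact for every $N$, $\tau$, and $K$.

\subsection{Replacing the narrow wedge}
\label{s.shape.compare}
The fields $h_N$ and $H$ evolve by the same flow after time $\tau$.
The next lemma shows that they stay close, even when the noise is as atypical as $\cE_{N,\delta}$ requires.

\begin{lem}\label{l.compare}
Fix $\e\in(0,1)$.
For all small $\tau$ and then all large $N$, there is an event $\cG$ with $\PP[\cG^\comple]\le e^{-(I+1)\sigma}$ such that, for every $K\ge2L$,
\begin{align*}
	\norm{H-h_N}_\Omega\le3\e
	\qquad\text{on }\cG\cap\big\{\sup\nolimits_{[-1,1]}|b|\le\e\big\}.
\end{align*}
\end{lem}

\begin{proof}
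Fix $A\ge1$ with $c(A)\ge I+2$ in \eqref{e.typical}, and set
\begin{align*}
	\cG:=\cT_{0,A}\cap\cT_{\tau,A}\cap\{M^+_\tau\le\e/4\}\cap\{M^-_\tau\le\e/4\}.
\end{align*}
For small $\tau$, the bound on $\PP[\cG^\comple]$ follows from \eqref{e.kernel.up}--\eqref{e.typical}.

Work on the event in the statement.
By \eqref{e.hN} and Lemma~\ref{l.profiles}\ref{pr.order}, for large $N$ the profiles $h_N(\tau)$ and $H(\tau)=g+b$ differ by at most $2\e$ on $[-1,1]$.
For $|y|>1$, both are at most $-1/(2\tau)+2A(1+|y|)$.
Take $(t,x)\in\Omega$, and write $e^{\lambda h_N(t,x)}$ and $e^{\lambda H(t,x)}$ as the integrals in \eqref{e.flow} with $s=\tau$.
The contributions of $|y|\le1$ to the two integrals agree up to a factor $e^{\pm2\e\lambda}$.
Since $w(\tau,y;t,x)\le A(1+R+|y|)$, a Gaussian integral bounds each contribution of $|y|>1$ by $e^{\lambda(C-1/(2\tau))}$, where $C$ depends only on $A$ and $R$.
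By \eqref{e.hN}, we also have $h_N\ge-C$ on $\Omega$, after enlarging $C$.
For small $\tau$, each contribution of $|y|>1$ is therefore at most $\frac12e^{\lambda h_N(t,x)}$.
Hence
\begin{align*}
	\tfrac12e^{-2\e\lambda}\le e^{\lambda(H-h_N)(t,x)}\le e^{2\e\lambda}+\tfrac12,
\end{align*}
and the lemma follows because $\lambda\to\infty$.
\end{proof}

\subsection{The lower bound}
\label{s.shape.lower}
Let us show that, for every $\delta>0$,
\begin{align}
	\label{e.lower}
	\liminf_{N\to\infty}\sigma^{-1}\log\PP[\cE_{N,\delta}]\ge-I.
\end{align}
Take $0<\e<\min\{\delta/4,1\}$.
Fix $\tau<\e/(4R^2)$ small enough for Lemma~\ref{l.compare}, and let $K:=2L$.
Let $U$ be the set of $u$ that satisfy
\begin{align*}
	\Delta(u)>-\e,
	\qquad
	\sup_{|y|\le1}|u(\tau,y)-u(\tau,0)-g(y)|<\e,
	\qquad
	\max_\cc|u(1,\xx_\cc)-u(\tau,0)-\hv_\cc|<\e.
\end{align*}
This set is invariant, and is open for locally uniform convergence.
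It contains the trajectory $\check{\mathsf h}(t):=-Q_{1-t}(-f)$ by Lemma~\ref{l.profiles}\ref{pr.back}, since $\check{\mathsf h}(1)=f$, $\check{\mathsf h}(\tau)=g+d$, and $\Delta(\check{\mathsf h})=L\int d\ge0$.
By Lemma~\ref{l.lln} and \eqref{e.typical}, $\check H\to\check{\mathsf h}$ locally uniformly in probability.
So for large $N$ we have $\PP[\check H\in U]\ge\frac12$, and \eqref{e.key} gives $\PP[H\in U]\ge\frac12e^{-(I+\e)\sigma}$.

Recall that $H(\tau,0)=0$.
On $\{H\in U\}$ we thus have $\sup_{[-1,1]}|b|<\e$ and $|H(1,\xx_\cc)-\hv_\cc|<\e$.
By Lemma~\ref{l.compare}, $\{H\in U\}\cap\cG\subset\cE_{N,\delta}$, whence
\begin{align*}
	\PP[\cE_{N,\delta}]\ge\tfrac12e^{-(I+\e)\sigma}-e^{-(I+1)\sigma}.
\end{align*}
Sending $N\to\infty$ and then $\e\to0$ proves \eqref{e.lower}.

\subsection{The upper bound and the limit shape}
\label{s.shape.upper}
Let $\cD:=\{\norm{h_N-\mps}_\Omega>1/R\}$.
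We bound $\PP[\cE_{N,\delta}]$ and $\PP[\cE_{N,\delta}\cap\cD]$ together.
In Steps 1 and 2, the threshold for $N$ does not depend on $K$.

\smallskip\noindent
\emph{Step 1: the backward solution follows $\mps$.}
We claim that there is a $c_0=c_0(\hf,R)>0$ such that, for all small $\tau$, all large $N$, and all $K\ge2L$,
\begin{align}
	\label{e.backward}
	\PP\big[\norm{\check H-\mps}_\Omega>\tfrac{1}{4R}\big]\le e^{-c_0\sigma}.
\end{align}
For $(t,x)\in\Omega$, the minimizers in \eqref{e.mps} lie in a fixed bounded set, because $\hf(y)\ge-y^2/2$ and $1-t\le1-1/R$.
So for a large $\rho$, replacing $\hf$ by $\tilde f:=\max\{\hf,-\rho\}$ does not change \eqref{e.mps} on $\Omega$.
Once $L^2\ge2\rho$, Lemma~\ref{l.profiles}\ref{pr.order} gives $\hf\le f\le\tilde f$, and therefore
\begin{align*}
	-S_{0,1-t}(-\hf+b)\le\check H(t)\le-S_{0,1-t}(-\tilde f+b).
\end{align*}
Neither bound involves $\tau$ or $K$.
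Lemma~\ref{l.lln} for $\phi=-\hf$ and $\phi=-\tilde f$, together with \eqref{e.typical}, now gives \eqref{e.backward}.

\smallskip\noindent
\emph{Step 2: bounding $\Delta(H)$.}
Fix $\delta\in(0,\frac{1}{14R})$.
Fix $\tau$ small enough for Step~1 and for Lemma~\ref{l.compare} with $\e=\delta$.
The operator $Q_{1-\tau}$ maps $\parab(\tau)$ to $\parab(1)$, and maps $y^2/(2(2-\tau))$ to $x^2/2$.
Fix $\gamma\le\delta/(L(1+2L))$ so small that Lemma~\ref{l.lln} applies to these two profiles with $\Gamma=\{1-\tau\}\times[-L,L]$ and $\e=\delta/L$.

Let $\cT^{\pm K}$ be the translate of $\cT_{\tau,\gamma}$ to $\pm K$.
That is, $\cT^{\pm K}$ is the event $\cT_{\tau,\gamma}$ for the noise $\eta(\cdot,\cdot\pm NTK)$ and the BM $b(\cdot\pm K)-b(\pm K)$.
Use the monotonicity of $S_{\tau,1}$ and Parts \ref{pr.order} and \ref{pr.outer} of Lemma~\ref{l.profiles}.
For large $N$, on $\cB_\gamma\cap\cW^-_{\tau,\gamma}$ we obtain
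\begin{align}
	\label{e.inner}
	H(1)-\parab(1)\ge-\delta/L\ \text{ on }[-L,L],
	\qquad
	|b|\le\delta/L\ \text{ on }[-1,1],
\end{align}
and on $\cT^{\pm K}$ we obtain
\begin{align}
	\label{e.outer}
	H(1)-f\le b(\pm K)+\delta/L\ \text{ on }\pm J,
	\qquad
	b\ge b(\pm K)-\delta/L\ \text{ on }\pm J'.
\end{align}
By Lemma~\ref{l.profiles}\ref{pr.second},
\begin{align*}
	\Delta(H)={}&-\sum_\cc\mm_\cc\big(H(1,\xx_\cc)-\hv_\cc\big)-\int_\Lambda\big(H(1)-\parab(1)\big)+L\int_{-1}^1b
\\
	&+\sum_\pm\Big(\int_{\pm J}\big(H(1)-f\big)-\frac{1}{2-\tau}\int_{\pm J'}b\Big).
\end{align*}
Under \eqref{e.inner}, the second and third terms are each at most $2\delta$.
Under \eqref{e.outer}, so is each summand in the second line: the values $b(\pm K)$ cancel, since $|J|=|J'|/(2-\tau)=L$.
The first term is controlled by $\cE_{N,\delta}$ and Lemma~\ref{l.compare}.
With $C_0:=4\sum_\cc|\mm_\cc|+8$, we conclude that
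\begin{align}
	\label{e.Delta}
	\norm{H-h_N}_\Omega\le3\delta
	\quad\text{and}\quad
	\Delta(H)\le C_0\delta
\end{align}
hold on the event $\cE_{N,\delta}\cap\cB_\gamma\cap\cT^K\cap\cT^{-K}\cap\cG\cap\cW^-_{\tau,\gamma}$.

\smallskip\noindent
\emph{Step 3: choosing $K$.}
Let $\cA$ be either $\cE_{N,\delta}$ or $\cE_{N,\delta}\cap\cD$.
This event does not involve $K$.
It depends only on $\eta$, so it is independent of $\cB_\gamma$.
Fix $N$ large enough for Steps 1 and 2, and such that $\PP[\cT_{\tau,\gamma}^\comple]\le\frac18$ and $\PP[(\cW^-_{\tau,\gamma})^\comple]\le e^{-(I+1)\sigma}$.
This is possible by \eqref{e.typical} and \eqref{e.kernel.lw}.

The white noises $\eta$ and $b'$ are jointly mixing under spatial translations, since every event can be approximated by one that depends on a bounded spatial window.
Hence, with $N$ fixed,
\begin{align*}
	\lim_{K\to\infty}\PP\big[\cA\setminus\cT^{\pm K}\big]=\PP[\cA]\,\PP[\cT^\comple_{\tau,\gamma}]\le\tfrac18\PP[\cA].
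\end{align*}
Also $\PP[\cA\setminus\cB_\gamma]\le\frac18\PP[\cA]$.
We can thus choose $K=K(N,\cA)\ge2L$ such that
\begin{align}
	\label{e.decouple}
	\PP\big[\cA\cap\cB_\gamma\cap\cT^K\cap\cT^{-K}\cap\cG\cap\cW^-_{\tau,\gamma}\big]\ge\tfrac12\PP[\cA]-2e^{-(I+1)\sigma}.
\end{align}

\smallskip\noindent
\emph{Step 4: completing the proof of Theorem~\ref{t.main}.}
Take first $\cA=\cE_{N,\delta}$.
Combining \eqref{e.Delta} and \eqref{e.decouple} with \eqref{e.key} for $U=\{\Delta\le C_0\delta\}$ gives
\begin{align*}
	\tfrac12\PP[\cE_{N,\delta}]\le e^{-(I-C_0\delta)\sigma}+2e^{-(I+1)\sigma}.
\end{align*}
Together with \eqref{e.lower}, this proves \eqref{e.t.ldp}.

Take next $\cA=\cE_{N,\delta}\cap\cD$.
On this event, $|h_N-\mps|$ is at most $\delta$ at $(1,\xx_1)$ and exceeds $1/R$ somewhere in $\Omega$.
Write $\osc_\Omega:=\sup_\Omega-\inf_\Omega$.
When \eqref{e.Delta} also holds, we get $\osc_\Omega(H-\mps)>1/R-7\delta>1/(2R)$.
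So on the event in \eqref{e.decouple}, $H$ belongs to the invariant set
\begin{align*}
	U:=\big\{u:\Delta(u)\le C_0\delta,\ \osc_\Omega(u-\mps)>\tfrac{1}{2R}\big\}.
\end{align*}
By \eqref{e.backward}, $\PP[\check H\in U]\le e^{-c_0\sigma}$.
Now \eqref{e.key} and \eqref{e.decouple} give
\begin{align*}
	\tfrac12\PP[\cE_{N,\delta}\cap\cD]\le e^{-(I+c_0-C_0\delta)\sigma}+2e^{-(I+1)\sigma}.
\end{align*}
Divide by $\PP[\cE_{N,\delta}]$ and use \eqref{e.lower}.
Since $c_0$ and $C_0$ do not depend on $\delta$, the left side of \eqref{e.t.shape} is at most $-\min\{c_0,1\}<0$.
\qed

\section{Estimates on the Green's function}
\label{s.kernel}
It remains to prove Proposition~\ref{p.kernel}.
For $z=(y,t,x)$, write $W(z):=W(0,y;t,x)$ and
\begin{align*}
	W_N(z):=W(NTy,Tt,NTx)=e^{\lambda w(0,y;t,x)}.
\end{align*}
We bound the moments of $W_N$, then its increments, and then apply Kolmogorov's criterion.

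Let $X$ and $X'$ be independent Brownian bridges on $[0,t]$, from $y$ to $x$ and from $y'$ to $x'$.
Let $\ell:=\int_0^t\d s\,\delta_0(X(s)-X'(s))$ be their intersection local time.
By \ref{in.green} and the It\^o isometry, the $j$th chaoses of $W(y,t,x)$ and $W(y',t,x')$ have inner product $\Ebb[\ell^j]/j!$.
With $a:=y-y'$ and $a':=x-x'$, the classical law of the local time of a bridge \cite{Pitman} reads
\begin{align}
	\label{e.localtime}
	\Pbb[\ell>u]=\exp\Big(-\frac{(|a|+|a'|+2u)^2-(a-a')^2}{4t}\Big),\qquad u\ge0.
\end{align}
Write $\ell_0$ for $\ell$ when $a=a'=0$.
Then $\ell_0^2/t$ is a standard exponential variable.
From $\kappa\ell_0\le\kappa^2t/2+\ell_0^2/(2t)$ we get $\Ebb[e^{\kappa\ell_0}]\le2e^{\kappa^2t/2}$.
Hence, by \ref{in.nelson},
\begin{align}
	\label{e.positive}
	\EE[W(z)^k]\le\Ebb\big[e^{(k-1)\ell_0}\big]^{k/2}\le2^{k/2}e^{k^3t/4},\qquad k\ge2.
\end{align}

\subsection{Positive and negative moments}
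\label{s.kernel.moments}

\begin{lem}\label{l.moments}
Let $\tau\in(0,1]$, and let $k=k_N$ satisfy $k/N\to\theta\in\R\setminus\{0\}$.
Uniformly in $z\in\R\times[0,\tau]\times\R$,
\begin{align*}
	\EE[W_N(z)^k]\le\exp\big(\tfrac14\theta_+^3\tau\sigma+o(\sigma)\big).
\end{align*}
\end{lem}

\begin{proof}
For $\theta>0$ this is \eqref{e.positive}.
For $\theta<0$, we use convexity to turn the upper tail into a bound on the lower tail.

Take an orthonormal basis $(e_j)$ of $L^2(\R^2)$ that consists of bounded continuous functions.
Set $\xi_j:=\int e_j\,\eta$ and $V:=\EE[W_N(z)\,|\,\xi_1,\ldots,\xi_m]$.
Projecting the chaos expansion in \ref{in.green} term by term gives
\begin{align*}
	V=\Ebb\Big[\exp\sum_{j=1}^m\big(\xi_jY_j-\tfrac12Y_j^2\big)\Big],
	\qquad
	Y_j:=\int_0^{Tt}\d s\,e_j(s,X(s)),
\end{align*}
where $X$ is the bridge from $(0,NTy)$ to $(Tt,NTx)$.
By H\"older's inequality, $\log V$ is a convex function of $(\xi_1,\ldots,\xi_m)$.
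By \ref{in.ehrhard}, $\psi(u):=\Phi^{-1}(\PP[\log V\le u])$ is concave where it is finite.
We have $\EE[V]=1$, and by Jensen's inequality $V$ obeys \eqref{e.positive} with $t$ replaced by $T$.
All estimates below are uniform in $z$ and $m$.

If $\PP[\log V\le-1]=0$, then $\EE[V^k]\le e^{|k|}=e^{o(\sigma)}$.
Otherwise the convex function $\log V$ is not constant, hence not bounded above, and $\psi$ is finite on $[-1,\infty)$.
We estimate $\psi$ at two points.
The Paley--Zygmund inequality gives $\PP[\log V>-1]\ge(1-e^{-1})^2/(2e^{2T})$, so
\begin{align*}
	\psi(-1)\le\psi_0:=C(1+\sqrt T)=o(\sqrt\sigma).
\end{align*}
Next, fix $\alpha>0$.
Markov's inequality and \eqref{e.positive} with the exponent $\alpha^2N$ give $\PP[\log V>\alpha^4\lambda]\le\exp(-\frac34\alpha^6\sigma+o(\sigma))$, so
\begin{align*}
	\psi(\alpha^4\lambda)\ge\big(\sqrt{3/2}-o(1)\big)\alpha^3\sqrt\sigma.
\end{align*}
For large $N$, the chord of $\psi$ between these two points has slope at least $\beta:=\sqrt\sigma/(\alpha\lambda)$.
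By concavity, $\PP[\log V\le-1-u]\le\Phi(\psi_0-\beta u)$ for all $u\ge0$.
In other words, $(-1-\log V)_+$ is stochastically dominated by $(G+\psi_0)_+/\beta$, where $G$ is standard normal.
Since $|k|/\beta=(|\theta|+o(1))\alpha\sqrt\sigma$,
\begin{align*}
	\EE[V^k]\le e^{|k|}\Big(1+\exp\Big(\frac{|k|\psi_0}{\beta}+\frac{k^2}{2\beta^2}\Big)\Big)
	=\exp\big(\tfrac12\theta^2\alpha^2\sigma+o(\sigma)\big).
\end{align*}
As $m\to\infty$, $V\to W_N(z)$ almost surely, so Fatou's lemma gives the same bound for $\EE[W_N(z)^k]$.
The lemma follows because $\alpha$ is arbitrary.
\end{proof}

\subsection{Increments}
\label{s.kernel.increments}
For $i,j\in\Z$, let $B_{ij}:=[i,i+1]\times[0,\tau]\times[j,j+1]$, and let $n_{ij}\ge1$ be the minimum of $1+|x|+|y|$ on $B_{ij}$.
A crude bound suffices, since factors $e^{o(\sigma)}$ are harmless.

\begin{lem}\label{l.holder}
Uniformly in $i,j$ and $z,z'\in B_{ij}$, we have $\norm{W_N(z)-W_N(z')}_{64}\le e^{o(\sigma)}n_{ij}|z-z'|^{1/8}$.
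\end{lem}

\begin{proof}
We first work with the unscaled field $W$.
Let $\kappa:=63$, and let $C$ denote universal constants.
Put $r:=|x-x'|+|y-y'|$.
By \eqref{e.localtime}, $\ell$ stochastically dominates $\ell_0-r/2$.
So \ref{in.nelson} gives
\begin{align}
	\label{e.space}
	\norm{W(y,t,x)-W(y',t,x')}_{64}^2
	\le2\big(\Ebb[e^{\kappa\ell_0}]-\Ebb[e^{\kappa\ell}]\big)
	\le\kappa r\,\Ebb[e^{\kappa\ell_0}]\le Ce^{Ct}r.
\end{align}

For $0\le s<t$, let $\cF_s$ be generated by the noise up to time $s$, and let $\ell'$ be the part of $\ell_0$ accumulated during $[s,t]$.
Conditioning on the bridges at time $s$ and using \eqref{e.localtime} gives $\Ebb[\ell'^2]\le t-s$.
Conditioning on $\cF_s$ restricts the chaos integrals to times in $[0,s]$.
So \ref{in.nelson} and the Cauchy--Schwarz inequality give
\begin{align}
	\label{e.time}
	\norm{W(z)-\EE[W(z)|\cF_s]}_{64}^2
	\le\Ebb\big[e^{\kappa\ell_0}-e^{\kappa(\ell_0-\ell')}\big]
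	\le\kappa\,\Ebb[\ell'e^{\kappa\ell_0}]\le Ce^{Ct}\sqrt{t-s}.
\end{align}
By the semigroup identity, $\EE[W(z)|\cF_s]=\Ebb[W(y,s,X(s))]$.
Here $X(s)-x$ is Gaussian, with mean $(y-x)(t-s)/t$ and variance at most $t-s$.
Thus \eqref{e.space} and \eqref{e.time} yield
\begin{align*}
	\norm{W(y,t,x)-W(y,s,x)}_{64}
	\le Ce^{Ct}\min\Big\{(t-s)^{1/4}+\Big(|x-y|\,\frac{t-s}{t}\Big)^{1/2},\ t^{1/4}\Big\}.
\end{align*}
The second bound in the minimum comes from comparing both terms with $1$, by \eqref{e.time} with $s=0$.

Passing to $W_N$ costs a factor $e^{o(\sigma)}$, because $T$ and $NT$ are $o(\sigma)$.
In the scaled variables, use the first bound in the minimum when $t\ge\sqrt{t-s}$, and the second otherwise.
Together with \eqref{e.space}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{p.kernel}}
\label{s.kernel.proof}
Fix $\theta\neq0$ and let $k:=\theta N$.
For $u,v>0$ we have $|u^k-v^k|\le|k|\,|u-v|\,(u^{k-1}+v^{k-1})$.
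Combine this with the Cauchy--Schwarz inequality, Lemma~\ref{l.holder}, and Lemma~\ref{l.moments} for the exponent $64(k-1)$.
For $z,z'\in B_{ij}$, the result is
\begin{align*}
	\norm{W_N(z)^k-W_N(z')^k}_{32}\le n_{ij}\exp\big(2^{10}\theta_+^3\tau\sigma+o(\sigma)\big)\,|z-z'|^{1/8}.
\end{align*}
Since $32/8>3$, Kolmogorov's criterion applies on the three-dimensional box $B_{ij}$.
As $W_N=1$ at $t=0$, it gives
\begin{align*}
	\EE\Big[\sup_{B_{ij}}W_N^k\Big]\le n_{ij}\exp\big(2^{10}\theta_+^3\tau\sigma+o(\sigma)\big).
\end{align*}
Note that $W_N^k=e^{\theta\sigma w}$.
With $\pm$ denoting the sign of $\theta$, Markov's inequality and a union bound give
\begin{align*}
	\PP[M^\pm_\tau>\gamma]
	\le e^{2^{10}\theta_+^3\tau\sigma+o(\sigma)}\sum_{i,j\in\Z}n_{ij}\,e^{-|\theta|\gamma\sigma n_{ij}}
	=\exp\big((2^{10}\theta_+^3\tau-|\theta|\gamma)\sigma+o(\sigma)\big).
\end{align*}
The choice $\theta=\frac{1}{64}\sqrt{\gamma/\tau}$ proves \eqref{e.kernel.up}, and sending $\theta\to-\infty$ proves \eqref{e.kernel.lw}.
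\qed

\end{document}
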